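\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\ii}{\mathbf i}
\newcommand{\bt}{\mathbf t}
\newcommand{\cc}{\mathcal}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sC}{\mathsf C}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\Db}{\operatorname{D}^b}
\DeclareMathOperator{\Ch}{Ch}
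\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tot}{tot}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quantum spectrum and Gamma structure for Grassmannian flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Stokes structure of the extremal quantum connection for every Grassmannian of a two-term complex of positive rank that is smooth of the expected dimension. This class contains Grassmannian flips, blow-ups of determinantal ideals, and Abel--Jacobi maps. We decompose the cohomology into explicit asymptotic Gamma classes. We then prove that, for every admissible phase, the Stokes decomposition is induced by a mutation of the semiorthogonal decomposition known as the Quot formula. The case of rank one recovers and sharpens the theorem of Shen and Shoemaker on standard flips. In a universal local model the connection is an exterior power, and relative correspondences carry the estimates from there to the whole cohomology.
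\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n$, and let $H^*(X)$ be its complex cohomology, odd degrees included. At a point $(Q,\bt)$ where the quantum product converges, consider the quantum connection
\[
\nabla_{z\partial_z}=z\partial_z-\frac1z\,E(\bt)\star_{Q,\bt}+\mu,\qquad \mu=\frac{\deg-n}{2}.
\]
Its exponents at $z=0$ are governed by the \emph{quantum spectrum}, the set of eigenvalues of multiplication by the Euler field $E(\bt)$. Its flat sections are
\[
\Phi^X(z)\alpha=(2\pi)^{-n/2}\,\mathsf S(Q,\bt,z)\,z^{-\mu}z^{c_1(X)}\alpha,\qquad \alpha\in H^*(X),
\]
where $\mathsf S$ is the descendant operator, normalized as in \cite[Section 2]{SS}. A series of conjectures \cite{Dub,GGI,SaSh}, including one of Kontsevich \cite[Conjecture 1]{SS}, predicts a semiorthogonal decomposition of $\Db(X)$ with one component for each eigenvalue $\lambda$. Through the Gamma class, that component should account for the flat sections that behave like $e^{-\lambda/z}$.

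Suppose $p\colon X\to Y$ is a morphism of projective varieties with $-K_X$ relatively ample. The \emph{extremal point} is given by $\bt=0$, by $Q^\beta=1$ for the curve classes contracted by $p$, and by $Q^\beta=0$ for the others. We write $\star$ for the product at this point, so that $E\star=c_1(X)\star$. Shen and Shoemaker \cite{SS} matched the asymptotics at the extremal point with a semiorthogonal decomposition when $p$ is a projective bundle, a smooth blow-up, or the contraction of a standard flip. In all three cases the exceptional locus is a single projective bundle.

In this paper we treat contractions whose fibers are Grassmannians of varying dimension, with any number of strata. The exceptional locus is then singular in general, and the reduction to its normal bundle used in \cite{SS} is unavailable. (The additional parameter $q$ of \cite{SS} only rescales $z$. To restore it, replace $\lambda$ by $q\lambda$ and $\arg z$ by $\arg(z/q)$ throughout.)

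\subsection{Semiorthogonal decompositions for determinantal contractions}\label{ss:setting}

Let $Y$ be a smooth projective variety, let $V$ and $V'$ be vector bundles on $Y$ of ranks $r>s\geq0$, and let $\phi\in H^0(Y,V\otimes V')$. Put $\delta=r-s$ and fix $0<d<r$. Define
\begin{align*}
X&=\{(y,S)\in\Gr(d,V)\mid \phi_y\in S\otimes V'_y\},\\
X'_j&=\{(y,S')\in\Gr(j,V')\mid \phi_y\in V_y\otimes S'\},
\end{align*}
with $X'_j=\emptyset$ unless $0\le j\le s$. Thus $X$ is the Quot scheme of rank $r-d$ locally free quotients of the cokernel of $\phi\colon V'^\vee\to V$. We call $p\colon X\to Y$ a \emph{determinantal contraction} if $X$ is nonempty and smooth of the expected dimension $\dim Y-(r-d)(s-d)$. This is our only hypothesis. It implies that the $X'_j$ with $d-\delta\le j\le d$ are also smooth of the expected dimension (Lemma~\ref{l:smooth}).

When $\phi$ is transverse to the rank strata, there are three cases.
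\begin{itemize}
\item If $d<s$, then $X\dashrightarrow X'_d$ is the \emph{Grassmannian flip} between the two small resolutions of $\{\operatorname{rank}\phi\le d\}$. For $d=1$ it is a standard flip.
\item If $d=s$, then $X$ is the blow-up of $Y$ along the ideal of maximal minors of $\phi$.
\item If $d>s$, then $p$ is a Grassmannian fibration with jumping fibers.
\end{itemize}
Further examples are the Abel--Jacobi maps $\operatorname{Sym}^nC\to\operatorname{Pic}^nC$ of an arbitrary smooth curve of genus $g\le n$, and the nested Hilbert schemes of $N$ and $N+1$ points on a surface.

Let $I=\{m_1>\dots>m_l\}$ be a set of $l\le\delta$ integers. Put $j=d-l$ and $X'_I=X'_j$. Let $\widehat X_j$ parametrize the tuples $(y,\,S_-\subset S\subset V_y,\,S'\subset V'_y)$ with
\[
\dim S_-=\dim S'=j,\qquad \dim S=d,\qquad \phi_y\in S_-\otimes S'.
\]
We regard it as a derived zero locus. Its projections $\tau\colon\widehat X_j\to X$ and $\tau'\colon\widehat X_j\to X'_j$ define a functor $\FF_I\colon\Db(X'_I)\to\Db(X)$ by
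\begin{equation}\label{e:functor}
\FF_I(E)=R\tau_*(\cc L_I\otimes L\tau'^*E),\qquad
\cc L_I=(\det S_-)^{\otimes l}\otimes\mathbb S^{\nu}\big((S/S_-)^\vee\big).
\end{equation}
Here $\mathbb S^\nu$ is the Schur functor of weight $\nu_a=m_a-l+a$.

A standard flip need not have a global determinantal presentation, so we include it as a second case. Here $X$ and $X'$ are smooth and projective, and the contraction $p\colon X\to\bar X$ has exceptional locus $\iota\colon F=\PP(V)\hookrightarrow X$. On $F$ it restricts to the projection $\pi\colon F\to Z$ to a smooth variety, and the normal bundle is $\pi^*V'\otimes\cc O_F(-1)$. We set
\[
d=1,\quad X'_1=X',\quad X'_0=Z,\quad \FF_\emptyset=R\tau_*L\tau'^*,\quad \FF_{\{m\}}=\iota_*\big(\pi^*(-)\otimes\cc O_F(m)\big),
\]
where $\tau$ and $\tau'$ are the projections from the common blow-up.

For $0\le k\le\delta$, let
\[
\cc I_k=\big\{I\subset\{-k,\dots,\delta-1-k\}\ \big|\ X'_I\ne\emptyset\big\}.
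\]

\begin{theorem}[{Jiang \cite{J}; Belmans--Fu--Raedschelders \cite{BFR} for standard flips}]\label{t:sod}
The functors $\FF_I$ with $I\in\cc I_\delta$ are fully faithful. In a suitable order, their images form a semiorthogonal decomposition of $\Db(X)$.
\end{theorem}

A decomposition with the same list of components was first proved by Toda \cite{Toda}. Remark~\ref{r:dictionary} compares our notation with that of \cite{J}. By a \emph{Quot decomposition} we mean one obtained from Theorem~\ref{t:sod} by tensoring with a line bundle and applying mutations.

\subsection{Gamma classes}

Write $\ii=\sqrt{-1}$. For a bundle with Chern roots $\xi_a$ put
\[
\Ch=\sum_a e^{2\pi\ii\xi_a},\qquad \Td=\prod_a\frac{2\pi\ii\xi_a}{1-e^{-2\pi\ii\xi_a}},\qquad \hG=\prod_a\Gamma(1+\xi_a),
\]
and let $\hG_X=\hG(TX)$, as in \cite{Iri,KKP}. By Grothendieck--Riemann--Roch in its virtual form \cite{FG}, the kernel of $\FF_I$ induces the map $\Psi_I\colon H^*(X'_I)\to H^*(X)$ given by
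\begin{equation}\label{e:Psi}
\Psi_I(\alpha)=(2\pi\ii)^{-\dim\tau}\,\tau_*\big(\Ch(\cc L_I)\Td(T_\tau)\,\tau'^*\alpha\cap[\widehat X_j]^{\rm vir}\big).
\end{equation}
Here $T_\tau$ is the virtual relative tangent bundle and $\dim\tau$ is its rank. We have $\Ch\circ\,\FF_I=\Psi_I\circ\Ch$.

\subsection{The quantum spectrum}

For $m\in\ZZ$ and a finite set $I\subset\ZZ$, define
\[
\theta_*=\frac{d-s}{\delta}\pi,\qquad \theta_m=\theta_*-\frac{2m+1}{\delta}\pi,\qquad \lambda_m=\delta e^{\ii\theta_m},\qquad \lambda_I=\sum_{m\in I}\lambda_m .
\]

\begin{theorem}\label{t:spec}
For a determinantal contraction or a standard flip, the extremal quantum connection is of exponential type. For any $0\le k\le\delta$,
\[
\det\big(\lambda-c_1(X)\star\big)=\prod_{I\in\cc I_k}(\lambda-\lambda_I)^{\dim H^*(X'_I)} .
\]
\end{theorem}

\subsection{Asymptotic classes}

A function on a ray is \emph{moderate} if it is $O(|z|^{-N})$ as $z\to0$, for some $N$. Rays are taken in the universal cover of $\CC^*$.

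\begin{definition}
A class $\alpha$ is a \emph{strong asymptotic class} for $(\lambda,\psi)$ if $e^{\lambda/z}\Phi^X(z)\alpha$ is moderate on the ray $\arg z=\psi$.

A phase $\theta\in\RR$ is \emph{admissible} if $\im(e^{-\ii\theta}\lambda)$ takes distinct values on distinct eigenvalues $\lambda$. The \emph{Stokes subspace} $A^\theta_\lambda$ consists of the classes that are strong asymptotic classes for $(\lambda,\psi)$ whenever $|\psi-\theta|\le\pi/2$.
\end{definition}

Let $\Sigma_I$ be the set of $\psi\in\RR$ such that
\[
|\psi-\theta_m|\le\pi\quad\text{for all }m\in I,\qquad\text{and}\qquad |\psi-\theta_*|<\frac\pi2+\frac\pi\delta\quad\text{if }|I|<d.
\]

\begin{theorem}\label{t:main}
For a determinantal contraction or a standard flip, the following hold at the extremal point.
\begin{enumerate}
\item For each $0\le k\le\delta$, the maps $\Psi_I$ with $I\in\cc I_k$ are injective, and
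\begin{equation}\label{e:decomp}
H^*(X)=\bigoplus_{I\in\cc I_k}\Psi_I\big(H^*(X'_I)\big).
\end{equation}
This decomposition is induced by a Quot decomposition of $\Db(X)$.
\item The elements of $\hG_X\Psi_I(H^*(X'_I))$ are strong asymptotic classes for $(\lambda_I,\psi)$, for every $\psi\in\Sigma_I$. If $k=\lfloor\delta/2\rfloor$, then all the $\Sigma_I$ with $I\in\cc I_k$ contain $[\theta_*-\pi/\delta,\theta_*]$.
\item Let $\theta$ be any admissible phase. Order the distinct eigenvalues $\lambda$ by decreasing $\im(e^{-\ii\theta}\lambda)$. Then there is a semiorthogonal decomposition $\Db(X)=\langle\cc C_\lambda\rangle_\lambda$ in this order with
\[
A^\theta_\lambda=\hG_X\,H^*(\cc C_\lambda).
\]
It is obtained by grouping consecutive components of a Quot decomposition.
\end{enumerate}
\end{theorem}

Here $H^*(\cc C)\subset H^*(X)$ is the summand attached to a component $\cc C$; it contains $\Ch(E)$ for all $E\in\cc C$ (Section~\ref{ss:euler}). Part (3) proves Kontsevich's conjecture at the extremal point, for parallel straight paths and in its Gamma-compatible form.

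For a standard flip, part (2) with $(I,\psi)=(\{m\},\theta_m)$ and $(\emptyset,\theta_*)$ is the main theorem of \cite{SS}. The proof given there assumes $\delta>1$. We allow $\delta=1$, which is the case of every flip of a smooth fourfold \cite{Kaw}. For $d>1$, the summands with $0<|I|<d$ mix tame and exponential behavior and have no counterpart in \cite{SS}.

Taking $I=\emptyset$ in part (2) and comparing dimensions with Theorem~\ref{t:spec} gives the following.

\begin{corollary}
Assume $d\le s$, and let $\theta$ be admissible with $|\theta-\theta_*|<\pi/\delta$. Then
\[
\hG_X\Psi_\emptyset\big(H^*(X'_d)\big)\subset A^\theta_0 .
\]
Equality holds if and only if $\lambda_I\neq0$ for every nonempty $I\in\cc I_0$. In particular, it holds for all standard flips.
\end{corollary}

Equality can fail. Take $(r,s,d)=(5,3,2)$ and $Y=\PP((\CC^5\otimes\CC^3)\oplus\CC)$, with its tautological $\phi$. The flipped variety has total Betti number $33$. But $X'_0$ is a point and $\lambda_0+\lambda_1=0$, so the eigenvalue $0$ has multiplicity $34$.

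Our last result restores the remaining curve classes. Let $\omega$ be the pullback by $p$ of an integral ample class. Put $Q^\beta=\epsilon^{\omega\cdot\beta}$, and let $\bt$ range over a linear subspace of $H^{\rm ev}(X)$. The extremal point is then $(\epsilon,\bt)=(0,0)$.

\begin{theorem}\label{t:big}
Suppose in addition that the quantum product converges near $(0,0)$. Let $\theta$ be admissible at the extremal point, and let $\eta>0$ be sufficiently small. Then, for all $(\epsilon,\bt)$ near $(0,0)$, a class $\alpha$ lies in $\hG_XH^*(\cc C_\lambda)$ if and only if
\begin{equation}\label{e:cluster}
\big\|e^{\lambda/z}\Phi^X(\epsilon,\bt,z)\alpha\big\|=O(e^{\eta/|z|})\quad\text{on every ray with }|\arg z-\theta|\le\pi/2 .
\end{equation}
If the connection at $(\epsilon,\bt)$ is of exponential type and $\theta$ is admissible there, then $\hG_XH^*(\cc C_\lambda)$ is the sum of its Stokes subspaces for the eigenvalues near $\lambda$.
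\end{theorem}

Convergence is automatic when $X$ is Fano and $\bt\in H^2(X)$. We do not determine how the Stokes subspaces split further away from the extremal point. Nor do we treat arbitrary flips of smooth varieties.

\begin{remark}[Related works]
The closest work is \cite{SS}, and the Meijer $G$-functions of Section~\ref{s:asymp} play the same role there. The convergence condition for Mellin--Barnes integrals is known in physics as the grade restriction rule \cite{HR,CLR,EHKR}.

The description of the quantum connection of a Grassmannian as an exterior power is due to \cite{BCK,GM}. It was applied to Stokes data in \cite{Ueda,GGI}, and equivariantly in \cite{CV}. Priddis--Shoemaker--Wen \cite{PSW} use abelianization to match analytic continuation with a Fourier--Mukai transform for the local Grassmann flop, where $r=s$. Reduction to the universal matrix is the method used for the classical and categorical Quot formulas \cite{JChow,Toda,J}.

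Formal decompositions of the full quantum $D$-module are known for projective bundles \cite{IK}, blow-ups \cite{IriBl}, and simple wall crossings of GIT quotients \cite{GYY}. Those theorems do not address the Stokes structure, and we do not use them.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{s:stokes} shows that estimates on one small sector determine the Stokes decompositions for all phases. Section~\ref{s:local} introduces the local model and the principle that transfers estimates from it to $X$. Sections~\ref{s:wedge} and~\ref{s:asymp} contain the computations in the local model. Theorems~\ref{t:spec} and~\ref{t:main} are proved in Section~\ref{s:red}, and Theorem~\ref{t:big} in Section~\ref{s:big}.

\section{Quantum connection and Stokes decompositions}\label{s:stokes}

\subsection{The Euler pairing and mutations}\label{ss:euler}

Put $\alpha^\vee=\ii^{\deg\alpha}\alpha$ and
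\[
\chi(\alpha,\beta)=(2\pi\ii)^{-n}\int_X\alpha^\vee\beta\,\Td(X).
\]
Unitarity of $\mathsf S$ and the reflection formula for $\Gamma$ give the identity \cite{Iri,GGI}
\begin{equation}\label{e:pairing}
\int_X\Phi^X(e^{-\pi\ii}z)(\hG_X\alpha)\cup\Phi^X(z)(\hG_X\beta)=\chi(\alpha,\beta).
\end{equation}
An ordered decomposition $H^*(X)=B_1\oplus\dots\oplus B_N$ is \emph{semiorthogonal} if $\chi(B_b,B_a)=0$ for $b>a$. Its \emph{heads} are the sums $B_1+\dots+B_a$, and its \emph{tails} are the sums $B_a+\dots+B_N$. Since $\chi$ is nondegenerate, heads and tails determine each other by orthogonality. Hence either family determines the decomposition.

Consider a semiorthogonal decomposition of $\Db(X)$ whose components $\cc C_c$ are equivalent to derived categories of nonempty smooth projective varieties. The components are admissible and can be mutated \cite{BK}. The embeddings and projections have Fourier--Mukai kernels \cite{Huy,Kuz}. The action of kernels on cohomology respects composition and adjunction \cite[Section 5.2]{Huy}; we normalize it to commute with $\Ch$. The images $H^*(\cc C_c)$ of the embeddings therefore form a semiorthogonal decomposition of $H^*(X)$. We say that this decomposition, and any obtained from it by grouping consecutive summands, is \emph{induced} by $\langle\cc C_c\rangle$.

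\begin{lemma}\label{l:reorder}
Let $(B_a)$ be a semiorthogonal decomposition of $H^*(X)$. Suppose that each of its heads, or each of its tails, is a sum of some of the $H^*(\cc C_c)$. Then $(B_a)$ is induced by a mutation of $\langle\cc C_c\rangle$.
\end{lemma}

\begin{proof}
We treat heads; tails are symmetric. The heads correspond to nested sets of indices $J_1\subset\dots\subset J_N$. A mutation interchanges two neighboring components, and we may choose which of the two is left unchanged. Move the components indexed by $J_{N-1}$ to the front without changing them. Among these, move those indexed by $J_{N-2}$ to the front without changing them, and so on. A head produced at one step survives the later steps, because the complementary tail is not touched. After grouping, the final decomposition has the same heads as $(B_a)$.
\end{proof}

\subsection{From one sector to all phases}

We use two classical facts about the connection at $z=0$.

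\smallskip\noindent
(F1) Every ray lies in an open sector with a fundamental matrix $M(z)\operatorname{diag}(e^{f_a(z)})$, where $M^{\pm1}$ are moderate and the $f_a$ are polynomials in a root of $1/z$ without constant term. Moreover, $-zf_a(z)$ tends to a limit as $z\to0$, and these limits are the eigenvalues of $c_1(X)\star$, with multiplicity \cite[Sections 12 and 19]{Was}. The connection is \emph{of exponential type} if every $zf_a$ is constant.

\smallskip\noindent
(F2) Suppose the connection is of exponential type and $\theta$ is admissible. Then $H^*(X)=\bigoplus_\lambda A^\theta_\lambda$, and $\dim A^\theta_\lambda$ is the multiplicity of $\lambda$. If $\Lambda$ acts on $A^\theta_\lambda$ by $\lambda$, then $\Phi^X(z)e^{\Lambda/z}$ and its inverse are moderate for $|\arg z-\theta|\le\pi/2$. See \cite{BJL} and \cite[Section 8]{HS}.

\begin{prop}\label{p:criterion}
Let $H^*(X)=\bigoplus_a B_a$ be induced by a semiorthogonal decomposition as above. Suppose there are numbers $\nu_a$ and a nonempty open interval $\Sigma$ such that
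\begin{itemize}
\item $\hG_XB_a$ consists of strong asymptotic classes for $(\nu_a,\psi)$, for all $\psi\in\Sigma$;
\item $\sum_a\nu_a\dim B_a=\tr(c_1(X)\star)$.
\end{itemize}
Then the connection is of exponential type, and $c_1(X)\star$ has characteristic polynomial $\prod_a(\lambda-\nu_a)^{\dim B_a}$. For every admissible $\theta$, the decomposition $(\hG_X^{-1}A^\theta_\lambda)$, ordered by decreasing $\im(e^{-\ii\theta}\lambda)$, is induced by a mutation of the given semiorthogonal decomposition.
\end{prop}

\begin{proof}
Choose a basis $(\alpha_b)$ adapted to the subspaces $\hG_XB_a$, and let $\nu'_b$ be the number attached to $\alpha_b$. Apply (F1) on a subsector of $\Sigma$ and write
\[
(\Phi^X\alpha_b)_b=M\operatorname{diag}(e^{f_b})\,C
\]
with $C$ constant and invertible. After renumbering the $f_b$, we may assume that all $C_{bb}\ne0$. Put $g_b=f_b+\nu'_b/z$. Then each $e^{g_b}$ is moderate. Liouville's formula gives $\sum f_b=-\tr(c_1(X)\star)/z$, so $\sum g_b=0$. Hence each $e^{-g_b}$ is moderate too. Thus $\re g_b=O(|\log|z||)$ on an open set of rays, which forces $g_b=0$. This proves the first two claims.

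Let $\theta$ be admissible, and take $\hG_X\alpha\in A^\theta_\lambda$ and $\hG_X\beta\in A^\theta_{\lambda'}$. On the ray $\arg z=\theta+\pi/2$, the left side of \eqref{e:pairing} is $e^{(\lambda-\lambda')/z}$ times a moderate function. It tends to $0$ if $\lambda$ comes after $\lambda'$. So $(\hG_X^{-1}A^\theta_\lambda)$ is semiorthogonal.

For $c\in\RR$, let $F^\psi_c$ be the space of $\alpha$ such that $e^{c/|z|}\Phi^X(z)\alpha$ is moderate on $\arg z=\psi$. By (F2),
\begin{equation}\label{e:growth}
F^\psi_c=\bigoplus_{\re(e^{-\ii\psi}\lambda)\ge c}A^\theta_\lambda\qquad\text{whenever }|\psi-\theta|\le\pi/2 .
\end{equation}
These spaces are the heads of $(A^\theta_\lambda)$ when $\psi=\theta+\pi/2$, and its tails when $\psi=\theta-\pi/2$.

Choose $\psi\in\Sigma$ with $\theta=\psi-\pi/2$ admissible. Then $F^\psi_c$ contains the sum of the $\hG_XB_a$ with $\re(e^{-\ii\psi}\nu_a)\ge c$, and the two spaces have the same dimension. Lemma~\ref{l:reorder} proves the last claim for this $\theta$.

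Finally, suppose the claim holds for $\theta$, and let $\theta'$ be admissible with $|\theta'-\theta|\le\pi$. One of the rays $\theta'\pm\pi/2$ is within $\pi/2$ of $\theta$. By \eqref{e:growth}, either the heads or the tails of $(A^{\theta'}_\lambda)$ are sums of spaces $A^\theta_\lambda$. Lemma~\ref{l:reorder} then gives the claim for $\theta'$. Every admissible phase is reached in finitely many such steps.
\end{proof}

\section{The local model}\label{s:local}

Until Section~\ref{ss:standard}, $p\colon X\to Y$ is a determinantal contraction.

\subsection{Defining the local model}

Let $G=GL_r\times GL_s$ act on $M=\CC^r\otimes\CC^s$. Applying the constructions of Section~\ref{ss:setting} to the tautological tensor on $M$ gives smooth $G$-varieties, projective over $M$:
\begin{gather*}
T=T_d=\tot(S\otimes\CC^s)\to\Gr(d,r),\qquad T'_j=\tot(\CC^r\otimes S')\to\Gr(j,s),\\
\widehat T_j=\tot(S_-\otimes S')\to\Fl(j,d;r)\times\Gr(j,s).
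\end{gather*}
For a $G$-scheme $B$ projective over $M$, let $B_Y$ be its twist by the frame bundle of $(V,V')$. Then $M_Y=\tot(V\otimes V')$, and $\phi\colon Y\to M_Y$ is a regular embedding. Put $B_\phi=B_Y\times_{M_Y}Y$. We have
\[
X=T_\phi,\qquad X'_j=(T'_j)_\phi,\qquad[\widehat X_j]^{\rm vir}=\phi^![(\widehat T_j)_Y].
\]
Our hypothesis says that $T_Y\to M_Y$ is transverse to $\phi$.

\begin{lemma}\label{l:smooth}
For $d-\delta\le j\le d$, the map $(T'_j)_Y\to M_Y$ is transverse to $\phi$.
\end{lemma}

\begin{proof}
Let $y$ lie in the image of $X'_j$, so that $\operatorname{rank}\phi_y\le j\le d$. Let $C$ and $C'$ be the cokernels of $V'^\vee_y\to V_y$ and $V_y^\vee\to V'_y$. The derivative of $\phi$ gives a map $T_yY\to C\otimes C'$. Let $N\subset C^\vee\otimes C'^\vee$ be the annihilator of its image.

Transversality at $(y,S)\in X$ means that $T_yY\to(V_y/S)\otimes C'$ is onto. It holds at all points over $y$ exactly when $N$ contains no nonzero tensor of rank at most $r-d$. The condition for $X'_j$ is the same with $s-j$ in place of $r-d$, and $s-j\le r-d$.
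\end{proof}

\begin{remark}\label{r:dictionary}
Jiang's functors \cite{J} are indexed by $i=\delta-l$ and a partition $\kappa$ with at most $l$ rows and $i$ columns. Their kernels are
\[
\mathbb S^\kappa([S'^\vee\to S])\otimes\det(V/S)^{\otimes i}
\]
on the derived locus $\{\phi\in S\otimes S'\}$. Over this locus, $\widehat X_j$ is the Grassmannian of rank $l$ quotients of the rank $l$ complex $[S'^\vee\to S]$. By the derived Borel--Weil--Bott theorem \cite[Section 2.1]{J}, the bundle $\mathbb S^\kappa(S/S_-)$ pushes forward to $\mathbb S^\kappa([S'^\vee\to S])$.

As $I$ runs over the $l$-element subsets of $\{-\delta,\dots,-1\}$, the bundle $\cc L_I$ runs over the $\mathbb S^\kappa(S/S_-)\otimes(\det S)^{\otimes l}$. So Jiang's functors are the $(\det S)^{-\delta}\otimes\FF_I$, up to line bundles from $Y$, which do not change their images.
\end{remark}

\subsection{Analytic correspondences}

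The cohomology of $X$ need not be generated by tautological classes and classes from $Y$. We therefore transfer operators from $T$ to $X$, rather than classes. All Chow groups have complex coefficients.

Let $B_1,B_2,B_3$ range over $T$ and the $T'_j$ of Lemma~\ref{l:smooth}. Classes in $A^G_*(B_1\times_MB_2)$ compose by convolution, as do classes in $A_*(B_{1,\phi}\times_YB_{2,\phi})$ \cite{CH}. The latter define maps $H^*(B_{2,\phi})\to H^*(B_{1,\phi})$ that commute with $H^{\rm ev}(Y)$. Smooth pullback followed by the refined Gysin map gives
\[
\spe\colon A^G_*(B_1\times_MB_2)\longrightarrow A_*\big((B_1\times_MB_2)_Y\big)\xrightarrow{\ \phi^!\ }A_*(B_{1,\phi}\times_YB_{2,\phi}).
\]

\begin{lemma}\label{l:sp}
The map $\spe$ preserves identities and composition.
\end{lemma}

\begin{proof}
Since $B_2$ is smooth, every class $a$ on $B_1\times_MB_2$ equals $c_a\cap[B_2]$ for a unique bivariant class $c_a$ of the projection to $B_2$ \cite[Proposition 17.4.2]{Ful}. Convolution is given by $a\circ b=\operatorname{pr}_{13*}(c_a\cap b)$. Smooth pullback and $\phi^!$ commute with bivariant classes and with proper pushforward. By transversality, $\phi^![B_{2,Y}]=[B_{2,\phi}]$. Hence the bivariant class of $\spe(a)$ is the pullback of $c_a$, and both claims follow.
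\end{proof}

Let $\TT\subset G$ be the diagonal torus and $W$ the Weyl group. Let $\rho_1,\dots,\rho_r$ and $\sigma_1,\dots,\sigma_s$ be the weights of $\CC^r$ and $\CC^s$. Put $R=\CC[\rho,\sigma]$, and write $w=(\rho,\sigma)$ for a point of $\CC^{r+s}$. Let $\cc H(B)$ be the space of functions on the finite set $B^\TT$.

The only fixed point of $M$ is $0$, so $(B_1\times_MB_2)^\TT=B_1^\TT\times B_2^\TT$. For $w$ outside a finite union of linear hyperplanes, the localization theorem \cite{EG2} therefore gives
\begin{equation}\label{e:loc}
A^*_\TT(B)\otimes_R\CC_w=\cc H(B),\qquad A^\TT_*(B_1\times_MB_2)\otimes_R\CC_w=\operatorname{Hom}\big(\cc H(B_2),\cc H(B_1)\big).
\end{equation}
We include among these hyperplanes the kernels of all tangent weights at fixed points.

\begin{lemma}\label{l:free}
The $R$-module $A^\TT_*(B_1\times_MB_2)$ is free of finite rank.
\end{lemma}

\begin{proof}
The fiber product maps to a product of two Grassmannians. Its fibers are vector spaces whose dimension depends only on the $G$-orbit.

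Pave the first Grassmannian by Schubert cells. Each cell is a free orbit $US_0$ of a unipotent group $U$ normalized by $\TT$, with $S_0$ fixed by $\TT$. Over this cell, take the sets $\{(uS_0,uS_1)\mid u\in U,\ S_1\in C\}$, where $C$ runs over the Schubert cells of a Borel subgroup that contains $\TT$ and fixes $S_0$. Each of these sets lies in one $G$-orbit. Their preimages give a $\TT$-stable paving of $B_1\times_MB_2$ by affine spaces, with one fixed point in each.

The closures of the cells generate the module. By \eqref{e:loc}, their number equals its rank.
\end{proof}

Let $\BB$ be a small ball about $0\in\CC^{r+s}$, and let $\BB^\circ$ be the complement in $\BB$ of the above hyperplanes. An \emph{analytic correspondence} is a $W$-invariant element of
\[
A^\TT_*(B_1\times_MB_2)\otimes_R\cc O(\BB),
\]
where $\cc O(\BB)$ is the ring of holomorphic functions. Such an element $a$ has a matrix $a(w)$ for each $w\in\BB^\circ$. The homogeneous terms of its Taylor series lie in $(A^\TT_*)^W=A^G_*$ \cite{EG1}, and $\spe$ vanishes outside finitely many degrees. So $\spe(a)$ is defined, and Lemma~\ref{l:sp} remains true. We regard $\spe(a)$ as a map on cohomology.

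\begin{prop}\label{p:transfer}
There are a compact set $\mathsf K\subset\BB^\circ$ and a constant $C$ such that every analytic correspondence satisfies
\[
\|\spe(a)\|\le C\max_{w\in\mathsf K}\|a(w)\|.
\]
\end{prop}

\begin{proof}
Choose linear coordinates whose first axis lies in none of the hyperplanes. Let $\mathsf K$ be the torus given by $|w_1|=\varepsilon$ and $|w_i|=\varepsilon'$ for $i>1$. It lies in $\BB^\circ$ when $0<\varepsilon'\ll\varepsilon\ll1$.

Write $a$ in a homogeneous basis, using Lemma~\ref{l:free}. Its coordinates are holomorphic on $\BB$. By \eqref{e:loc}, they are bounded on $\mathsf K$ by a constant times $\max_{\mathsf K}\|a(w)\|$. Cauchy's inequalities then bound their Taylor coefficients at $0$. Finally, $\spe(a)$ is a linear function of a fixed finite set of these coefficients.
\end{proof}

In particular, an identity between the matrices of analytic correspondences implies the same identity after applying $\spe$.

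After pullback to a flag bundle, Chern roots of equivariant bundles act on a free $R$-module by matrices that are nilpotent at $w=0$. A convergent symmetric power series in them is therefore analytic on a small ball. Thus $\hG_T$, placed on the diagonal, is an analytic correspondence. So is the class $\Psi^T_I$ defined by \eqref{e:Psi} on $\widehat T_j$, and $\spe(\Psi^T_I)=\Psi_I$.

\subsection{The extremal quantum product}

Let $H=c_1(S^\vee)$. In $K$-theory,
\begin{equation}\label{e:tangent}
TX=\big(S^\vee\otimes V+S\otimes V'-S^\vee\otimes S\big)+p^*\big(TY-V\otimes V'\big).
\end{equation}
The first bracket comes from the tangent bundle of $T$. In particular, $c_1(X)=\delta H+\gamma$ with $\gamma$ pulled back from $Y$.

Let $Z_c\subset T\times_MT$ be the locus where the two subspaces meet in dimension $d-c$. Choose in turn the first subspace, the intersection, the second subspace, and the tensor. When $Z_c$ is nonempty, this gives
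\begin{equation}\label{e:dimZ}
\dim Z_c=d(r-d)+c(d-c)+c(r-d)+s(d-c)=\dim T+c(\delta-c).
\end{equation}
Put $\sC=[\overline{Z_1}]$ and $\sC_X=\spe(\sC)$.

\begin{prop}\label{p:chevalley}
We have $c_1(X)\star=c_1(X)+\delta\,\sC_X$.
\end{prop}

\begin{proof}
For $b\ge1$, let $\cc M_b$ be the stack of two-pointed genus zero stable maps $f$ to $T_Y$ that are contracted in $M_Y$ and have $H$-degree $b$. Its virtual dimension is $\dim T_Y+b\delta-1$. Evaluation gives a proper map $\operatorname{ev}\colon\cc M_b\to(T\times_MT)_Y$.

The space $H^0(f^*S)\subset V_y$ has dimension at least $d-b$, and it lies in every subspace parametrized by the curve. (This is the kernel of the curve in the sense of Buch \cite{Buch}.) So $\operatorname{ev}$ lands in the union of the $(Z_c)_Y$ with $c\le b$. If $b\ge2$, then $c(\delta-c)<b\delta-1$ for all such $c$. By \eqref{e:dimZ}, we get $\operatorname{ev}_*[\cc M_b]^{\rm vir}=0$.

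A line in the Grassmannian has a kernel $S_-$ of dimension exactly $d-1$. Hence $\cc M_1$ is the vector bundle $S_-\otimes V'$ over the space of two-pointed lines in the fibers of $\Gr(d,V)$. It is smooth and maps birationally to $(\overline{Z_1})_Y$, so it has the expected dimension. Therefore $\operatorname{ev}_*[\cc M_1]^{\rm vir}=[(\overline{Z_1})_Y]$.

The variety $X\subset T_Y$ is the zero locus of a transverse section of the pullback of $V\otimes V'$. This bundle is trivial on the curves under consideration. By functoriality of virtual classes \cite{KiKP}, the virtual class of the space of contracted degree $b$ maps to $X$ is $\phi^![\cc M_b]^{\rm vir}$. The divisor equation finishes the proof.
\end{proof}

Put $t=z^{-\delta}$. The operator $\sC_X$ has complex degree $1-\delta$, so $u=z^\mu\Phi^X(z)\alpha$ satisfies
\begin{equation}\label{e:ode}
z\partial_zu=\big(c_1(X)+\delta t\,\sC_X\big)u.
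\end{equation}
By homogeneity, $z^\mu\mathsf Sz^{-\mu}$ is a power series $L^X(t)=\sum_bL^X_bt^b$ with $L^X_0=1$. Equation \eqref{e:ode} determines it:
\begin{equation}\label{e:frob}
\Phi^X(z)=(2\pi)^{-n/2}z^{-\mu}L^X(t)z^{c_1(X)},\qquad \big(b+\delta^{-1}\ad c_1(X)\big)L^X_b=-\sC_XL^X_{b-1}.
\end{equation}

On the local model, define $L_0=1$ and $(b+\ad H)L_b=-\sC L_{b-1}$. The operator $\ad H$ on $A^\TT_*(T\times_MT)$ is nilpotent at $w=0$. So, for small $\BB$, the inverse $(b+\ad H)^{-1}$ exists on $\BB$ and is $O(1/b)$. Hence $L(t)=\sum L_bt^b$ converges for all $t$, and
\[
U(t)=L(t)\,t^{-H}
\]
is an analytic correspondence solving $-t\partial_tU=(H+t\sC)U$.

Since $\gamma$ commutes with the image of $\spe$, we have $\spe L(t)=L^X(t)$. By \eqref{e:tangent}, $\hG_X=\gamma'\spe(\hG_T)$ for a class $\gamma'$ from $Y$. Consequently
\begin{equation}\label{e:master}
\Phi^X(z)\,\hG_X\Psi_I=(2\pi)^{-n/2}z^{-\mu}z^{\gamma}\gamma'\,\spe\big(U(t)\,\hG_T\Psi^T_I\big).
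\end{equation}

\section{Exterior powers}\label{s:wedge}

We now express the data on $T=T_d$ in terms of the data on $T_1$. Write $\Delta(\xi)=\prod_{a<b}(\xi_a-\xi_b)$. We identify $f_1\wedge\dots\wedge f_d$ with the alternating function $\det(f_a(\xi_b))$.

\subsection{The connection}

Fix $w\in\BB^\circ$ and put
\[
\sa(h)=\prod_{i=1}^r(h+\rho_i),\qquad \sbb(h)=\prod_{i=1}^s(\sigma_i-h).
\]
At a fixed point of $T$, the Chern roots $H_1,\dots,H_d$ of $S^\vee$ are $d$ distinct roots of $\sa$. So $\cc H(T_1)=\CC[H]/(\sa)$, and multiplication by $\Delta(H)=\Delta(H_1,\dots,H_d)$ identifies $\cc H(T)$ with $\bigwedge^d\cc H(T_1)$. Define an operator on $\cc H(T_1)$ by
\[
\sC_1f=\sbb(H)\sum_{\sa(h)=0}\frac{f(h)}{\sa'(h)}.
\]

\begin{lemma}\label{l:satake}
Under this identification, $H$ and $\sC$ are the derivations induced by $H$ and $(-1)^{d-1}\sC_1$.
\end{lemma}

\begin{proof}
The claim for $H=\sum H_a$ is clear. The variety of tuples $(S_-,S_1,S_2,\phi)$ with $S_-\subset S_1\cap S_2$, $\dim S_-=d-1$ and $\phi\in S_-\otimes\CC^s$ is a resolution of $\overline{Z_1}$. Localization on it gives
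\[
(\sC f)(H_1,\dots,H_d)=\sum_{c=1}^d\ \sum_{\sa(h)=0}f(H_1,\dots,h,\dots,H_d)\,\frac{\sbb(H_c)}{\sa'(h)}\prod_{a\ne c}\frac{h-H_a}{H_a-H_c}.
\]
Here $h$ is in position $c$, and terms with a repeated entry vanish. The last product equals $(-1)^{d-1}\Delta(H_1,\dots,h,\dots,H_d)/\Delta(H)$.
\end{proof}

Let $U_1(t)$ be the operator $U(t)$ for $T_1$. For a Laurent polynomial $f(x)$, put
\[
u_f(t)=U_1(t)\,\hG_{T_1}f(e^{2\pi\ii H})\in\cc H(T_1).
\]

\begin{prop}\label{p:wedge}
Put $x_a=e^{2\pi\ii H_a}$ and $t_1=e^{\pi\ii(d-1)}t$. If $E\in\cc H(T)$ satisfies $\Delta(x)E=\det(f_a(x_b))$, then
\[
\Delta(H)\cdot U(t)\hG_TE=(2\pi\ii)^{-\binom d2}\,u_{f_1}(t_1)\wedge\dots\wedge u_{f_d}(t_1).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:satake} and the uniqueness of $L(t)$, the operator $U(t)$ corresponds to $\big(\bigwedge^dU_1(t_1)\big)e^{\pi\ii(d-1)H}$. By \eqref{e:tangent} and the reflection formula,
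\begin{align*}
\Delta(H)\,\hG_T&=\prod_a\hG_{T_1}(H_a)\prod_{a<b}\frac{\sin\pi(H_a-H_b)}{\pi}\\
&=(2\pi\ii)^{-\binom d2}e^{-\pi\ii(d-1)H}\Delta(x)\prod_a\hG_{T_1}(H_a).
\end{align*}
The two exponential factors cancel.
\end{proof}

\subsection{The functors}

Let $v_i=e^{2\pi\ii\rho_i}$ and $y_i=e^{2\pi\ii\sigma_i}$ be the characters of $\CC^r$ and $\CC^s$. Let $K(B)$ be the $\TT$-equivariant $K$-group of $B$, tensored with the field $\CC(v,y)$. It is the space of $\CC(v,y)$-valued functions on $B^\TT$. Comparing the localization formulas in $K$-theory and in Chow theory shows that $\Psi^T_I(w)$ is the matrix of $\FF_I\colon K(T'_j)\to K(T)$, evaluated at $w$.

Using the class $x=[S^\vee]$, we view $K(T_1)$ as the space of functions on $\{v_i^{-1}\}$. Using $x=[S']$, we view $K(T'_1)$ as the space of functions on $\{y_i\}$. Multiplication by $\Delta(x)$ gives
\[
K(T)={\textstyle\bigwedge^d}K(T_1),\qquad K(T'_j)={\textstyle\bigwedge^j}K(T'_1).
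\]
Put
\[
P(x)=\prod_{i=1}^s(1-x/y_i),\qquad e_m=x^mP(x),\qquad \cc W=\operatorname{span}(1,x,\dots,x^{s-1})\subset K(T_1).
\]
Let $\mathsf F\colon K(T'_1)\to\cc W$ be Lagrange interpolation at the points $y_i$.

\begin{lemma}\label{l:functor}
For $I=\{m_1>\dots>m_l\}$ and $j=d-l$,
\[
\FF_I(g_1\wedge\dots\wedge g_j)=\mathsf Fg_1\wedge\dots\wedge\mathsf Fg_j\wedge e_{m_1}\wedge\dots\wedge e_{m_l}.
\]
\end{lemma}

For $I=\emptyset$, compare the categorical statement in \cite{BLV}.

\begin{proof}
We factor $\tau$ by forgetting first $S'$ and then $S_-$.

The first map is the inclusion of the zero locus of a section of $S_-\otimes(\CC^s/S')$, followed by a projection with fiber $\Gr(j,s)$. Let $x_1,\dots,x_j$ be the $K$-theoretic roots of $S_-^\vee$. The class $\tau'^*E$ pushes forward to
\[
g(x_1,\dots,x_j)=\sum_{\substack{J\subset\{1,\dots,s\}\\|J|=j}}E(y_J)\prod_{i\notin J}\frac{\prod_{a\le j}(1-x_a/y_i)}{\prod_{i'\in J}(1-y_{i'}/y_i)}.
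\]
This symmetric polynomial has degree at most $s-j$ in each variable, and $g(y_J)=E(y_J)$. Hence $\Delta g$ has degree less than $s$ in each variable and interpolates $\Delta E$. That is, $\Delta g=(\bigwedge^j\mathsf F)(\Delta E)$.

The second map is the inclusion of the zero locus of a section of $(S/S_-)\otimes\CC^s$, followed by the projection $\Gr(j,S)\to T$. By Weyl's character formula,
\[
\cc L_I=(x_1\cdots x_j)^{-l}\,\frac{\det(x_{j+b}^{m_a})}{\Delta(x_{j+1},\dots,x_d)}.
\]
So $\FF_I(E)$ is the sum, over $(j,l)$-shuffles of the variables, of
\[
g\,\cc L_I\,\frac{\prod_{b>j}P(x_b)}{\prod_{a\le j<b}(1-x_b/x_a)}=\frac{(\Delta g)(x_1,\dots,x_j)\,\det\big(e_{m_a}(x_{j+b})\big)}{\Delta(x_1,\dots,x_d)}.
\]
After multiplication by $\Delta(x)$, this sum is the Laplace expansion of the asserted determinant.
\end{proof}

Let a bar denote inversion of $x$, the $v_i$ and the $y_i$. The Euler form on $K(B)$ is
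\[
\chi(E,E')=\sum_{b\in B^\TT}\frac{\overline{E_b}\,E'_b}{\lambda_{-1}(T^\vee_bB)}.
\]
Put $\wt(I)=\sum_{m\in I}(2m+1)$.

\begin{lemma}\label{l:orth}
Let $I,J\subset\{-k,\dots,\delta-1-k\}$. Then $\FF_I$ preserves Euler forms. If $I\ne J$ and $\wt(I)\ge\wt(J)$, then $\chi(\FF_IE,\FF_JE')=0$ for all $E$ and $E'$.
\end{lemma}

\begin{proof}
Consider the form
\[
\Omega=\frac{x^{r-1}\,dx}{P(x)\prod_i(x-v_i^{-1})}.
\]
On $T_1$, the pairing $\chi(f,g)$ is the sum of the residues of $\bar fg\,\Omega$ at the $v_i^{-1}$. On $T'_1$, it is minus the sum of the residues at the $y_i$. For $f,g\in\cc W$, the form $\bar fg\,\Omega$ is regular at $0$ and $\infty$. So $\mathsf F$ is an isometry.

The sum of the residues of $x^cP\,\Omega$ at the $v_i^{-1}$ is $0$ for $-r<c<0$ and $1$ for $c=0$. Also, $\bar P$ is a constant multiple of $x^{-s}P$. It follows that $\chi(e_m,e_m)=1$ and
\begin{align*}
\chi(e_m,e_{m'})&=0\quad\text{for }0<m-m'<\delta,\\
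\chi(\cc W,e_m)&=0\quad\text{for }-\delta\le m<0,\\
\chi(e_m,\cc W)&=0\quad\text{for }0\le m<\delta.
\end{align*}
Give $\cc W$ weight $0$, and give $e_m$ weight $2m+1$ for $-k\le m<\delta-k$. Then $\chi(f,g)=0$ whenever $f$ has larger weight than $g$.

By \eqref{e:tangent} and the Cauchy--Binet formula, the Euler form on $T$ is
\[
\chi(f_1\wedge\dots\wedge f_d,\ g_1\wedge\dots\wedge g_d)=\det\chi(f_a,g_b),
\]
and likewise on $T'_j$. Apply this to the vectors of Lemma~\ref{l:functor}. A nonzero term of the determinant matches each $f_a$ with some $g_b$ of at least the same weight. If $\wt(I)\ge\wt(J)$, all matched weights must be equal, so $I=J$. When $I=J$, the matrix is block triangular. Its diagonal blocks are the block for $\cc W$ and the entries $\chi(e_m,e_m)=1$. Since $\mathsf F$ is an isometry, so is $\FF_I$.
\end{proof}

\section{Asymptotics for the local model}\label{s:asymp}

\begin{prop}\label{p:rankone}
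Let $\mathsf K\subset\BB^\circ$ be compact. As $t\to\infty$ along a fixed ray, the following estimates hold uniformly for $w\in\mathsf K$, for some $N$.
\begin{enumerate}
\item If $0\le c<s$ and $|\arg t-\pi(s-1)|<\pi\delta/2+\pi$, then $\|u_{x^c}(t)\|=O(|t|^N)$.
\item Put $t'=e^{-\pi\ii(2m+s)}t$. If $|\arg t'|\le\delta\pi$, then $\|u_{e_m}(t)\|=O\big(|t|^N|\exp(-\delta t'^{1/\delta})|\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first fix $w$. Write $\int_{T_1}g=\sum_{\sa(h)=0}g(h)/(\sa'(h)\sbb(h))$. Put $\vartheta=-t\partial_t$ and $\varphi_f=\int_{T_1}u_f$. The sum $\sum h^i/\sa'(h)$ is $0$ for $0\le i<r-1$ and $1$ for $i=r-1$. So the equation $\vartheta u_f=(H+t\sC_1)u_f$ gives
\[
\int_{T_1}H^iu_f=\vartheta^i\varphi_f\quad(0\le i<r),\qquad \sa(\vartheta)\varphi_f=t\,\sbb(\vartheta)\varphi_f .
\]
It therefore suffices to estimate $\varphi_f$ and its derivatives.

Let $\cc G(h)=\prod_i\Gamma(h+\rho_i)\prod_i\Gamma(\sigma_i-h)$. We claim that
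\begin{equation}\label{e:residues}
\varphi_f(t)=\sum_{i=1}^r\sum_{b\ge0}\Res_{h=-\rho_i-b}\cc G(h)f(e^{2\pi\ii h})\,t^{-h}.
\end{equation}
The right side solves the same equation, because $\sa(h)\cc G(h)=\sbb(h+1)\cc G(h+1)$. The coefficients of $t^{\rho_i}$ on the two sides agree, because $\cc G=\hG_{T_1}/(\sa\sbb)$. These coefficients determine the solution, since the $\rho_i$ are distinct modulo $\ZZ$. This proves \eqref{e:residues}.

\emph{The tame solutions.} Take $f=x^c$. The hypothesis of (1) implies $|\arg t-2\pi c|<\pi(r+s)/2$. By Stirling's formula, $\cc G(h)e^{2\pi\ii ch}t^{-h}$ then decays exponentially on vertical lines. On the line $\re h=-\frac12$, the functional equation gives $|\cc G(h-b)|\le C^b|\cc G(h)|/b!$. Moving this line to the left shows that the terms of \eqref{e:residues} with $b\ge1$ add up to
\[
\frac1{2\pi\ii}\int_{\re h=-1/2}\cc G(h)e^{2\pi\ii ch}t^{-h}\,dh .
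\]
This integral and its $\vartheta$-derivatives are $O(|t|^{1/2})$. The terms with $b=0$ are multiples of $t^{\rho_i}$. This proves (1) for fixed $w$.

\emph{The exponential solutions.} Take $f=e_m$. The reflection formula gives
\[
\Gamma(\sigma-h)\big(1-e^{2\pi\ii(h-\sigma)}\big)=\frac{2\pi\ii\,e^{\pi\ii(h-\sigma)}}{\Gamma(1-\sigma+h)}.
\]
So \eqref{e:residues} is a constant multiple of the Meijer function \eqref{e:meijer}, evaluated at $t'$. Theorem~\ref{t:barnes} bounds it on a sector larger than the one in (2). Cauchy's inequalities then bound its derivatives. This proves (2) for fixed $w$.

\emph{Uniformity.} Put $\zeta=t^{1/\delta}$, and use the frame of $\cc H(T_1)$ consisting of
\[
1,H,\dots,H^{s-1}\qquad\text{and}\qquad k_c=\zeta^{-c}\,\sbb(H)H^c\quad(0\le c<\delta).
\]
The operator $\sC_1$ kills all these vectors except the last, and $t\sC_1k_{\delta-1}=(-1)^s\zeta k_0$. We have $Hk_c=\zeta k_{c+1}$ for $c<\delta-1$. The products of $H$ with the remaining frame vectors have bounded coordinates for $|\zeta|\ge1$ and $w\in\mathsf K$.

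In this frame the equation therefore reads $\partial_\zeta u=(A+O(|\zeta|^{-1}))u$, uniformly in $w$. The matrix $-A/\delta$ kills the first $s$ vectors and permutes the others cyclically, up to sign. So $A$ is diagonalizable and independent of $w$. The value of $u_f$ at the point of the ray with $|\zeta|=1$ is continuous in $w$. Lemma~\ref{l:uniform} now makes both estimates uniform on $\mathsf K$.
\end{proof}

\begin{corollary}\label{c:local}
Let $\psi\in\Sigma_I$ and $t=z^{-\delta}$. On the ray $\arg z=\psi$, the matrix $e^{\lambda_I/z}\big(U(t)\hG_T\Psi^T_I\big)(w)$ is moderate, uniformly for $w\in\mathsf K$.
\end{corollary}

\begin{proof}
By Lemma~\ref{l:functor} and Proposition~\ref{p:wedge}, each column of $U(t)\hG_T\Psi_I^T$ is a linear combination of the vectors
\[
u_{x^{c_1}}(t_1)\wedge\dots\wedge u_{x^{c_j}}(t_1)\wedge u_{e_{m_1}}(t_1)\wedge\dots\wedge u_{e_{m_l}}(t_1),\qquad 0\le c_a<s.
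\]
The coefficients are independent of $t$ and bounded on $\mathsf K$. We have
\[
\arg t_1-\pi(s-1)=\delta(\theta_*-\psi),\qquad \big(e^{-\pi\ii(2m+s)}t_1\big)^{1/\delta}=e^{\ii\theta_m}/z .
\]
So the definition of $\Sigma_I$ says that Proposition~\ref{p:rankone} applies to every factor. The product of the exponentials is $e^{-\lambda_I/z}$.
\end{proof}

\section{Reductions}\label{s:red}

\subsection{Determinantal contractions}

\begin{proof}[Proof of Theorem~\ref{t:main} (1)]
Fix $k$. Order the subsets $I\subset\{-k,\dots,\delta-1-k\}$ with $0\le d-|I|\le s$ by increasing $\wt$, breaking ties arbitrarily. Those with $X'_I=\emptyset$ will contribute zero on $X$.

Let $\Psi^{T\dagger}_I$ be the analytic correspondence of the right adjoint functor
\[
R\tau'_*\big(\cc L_I^\vee\otimes\omega_\tau[\dim\tau]\otimes L\tau^*(-)\big).
\]
On the local model, this functor is adjoint to $\FF_I$ for the Euler forms. On $X$, the projection formula and the identity $\Td(T_\tau)^\vee=\Td(T_\tau)\Ch(\omega_\tau)$ give
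\[
\chi(\Psi_I\alpha,\beta)=\chi\big(\alpha,\spe(\Psi_I^{T\dagger})\beta\big).
\]

Let $\Psi^T$ be the row $(\Psi^T_I)$, and let $\Psi^{T\dagger}$ be the column $(\Psi^{T\dagger}_I)$. By Lemma~\ref{l:orth}, the product $\Psi^{T\dagger}\Psi^T$ is block upper triangular with identity blocks on the diagonal. Hence
\[
\Xi=(\Psi^{T\dagger}\Psi^T)^{-1}\Psi^{T\dagger}
\]
is a column of analytic correspondences with $\Xi\Psi^T=1$. The matrix $\Psi^T(w)$ is square, since $\sum_l\binom\delta l\binom s{d-l}=\binom rd$. So $\Psi^T\Xi=1$ as well. Applying $\spe$ shows that $\bigoplus_I\Psi_I$ is an isomorphism onto $H^*(X)$, and that \eqref{e:decomp} is semiorthogonal.

It remains to lift \eqref{e:decomp} to $\Db(X)$. Tensor the decomposition of Theorem~\ref{t:sod} with $(\det S)^{k-\delta}$. The cohomologies of its components are the images of the maps $\spe(\Psi'_I)$, where
\[
\Psi'_I=e^{2\pi\ii(\delta-k)H}\,\Psi^T_{I-(\delta-k)}
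\]
and $I-(\delta-k)$ denotes the translate of $I$. By Lemma~\ref{l:functor}, the image of $\Psi'_I(w)$ is
\[
{\textstyle\bigwedge^j}(x^{\delta-k}\cc W)\wedge e_{m_1}\wedge\dots\wedge e_{m_l}.
\]
Division by $P$ shows that
\[
x^{\delta-k}\cc W\subset\cc W+\operatorname{span}(e_0,\dots,e_{\delta-k-1}),
\]
and these $e_m$ have positive weight. So $\Xi_J\Psi'_I=0$ unless $J=I$ or $\wt(J)>\wt(I)$.

Apply $\spe$ to these identities. Each tail of \eqref{e:decomp} then contains the sum of the images of the $\spe(\Psi'_I)$ with the same indices. The two spaces have the same dimension, so they are equal. Lemma~\ref{l:reorder} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} (2)]
Apply Proposition~\ref{p:transfer} to $U(t)\hG_T\Psi^T_I$ and use Corollary~\ref{c:local}. The factor $z^{-\mu}z^\gamma\gamma'$ in \eqref{e:master} is moderate. Hence $e^{\lambda_I/z}\Phi^X(z)\hG_X\Psi_I$ is moderate on each ray in $\Sigma_I$.

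Now let $k=\lfloor\delta/2\rfloor$ and $\psi=\theta_*-a\pi/\delta$ with $0\le a\le1$. Then $\psi-\theta_m=(2m+1-a)\pi/\delta$. For $-k\le m<\delta-k$ we have
\[
-\delta\le-2k\le2m+1-a\le2\delta-1-2k\le\delta .
\]
So $\psi\in\Sigma_I$ for all $I\in\cc I_k$.
\end{proof}

\subsection{Standard flips}\label{ss:standard}

Let $X\dashrightarrow X'$ be a standard flip, with exceptional loci $F$ and $F'$, and let $N=N_{F|X}$. Part (1) of Theorem~\ref{t:main} follows from \cite{BFR}. Indeed, $\omega_X^{-1}|_F$ is $\cc O_F(\delta)$ up to a line bundle from $Z$. So the decomposition of \cite{BFR} for $k-1$ is obtained from the one for $k$ by mutating the first component to the end.

For part (2) we compare $X$ with its normal bundle, as in \cite{SS}. The two-pointed moduli space of contracted curves of degree $b$ has virtual dimension $n+b\delta-1$. It maps to $F\times_ZF$, which has dimension $n+\delta-1$. For $b=1$ it is smooth and this map is birational. Hence $c_1(X)\star=c_1(X)+\delta\,\sC_X$ with
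\[
\sC_X=\iota_*\pi^*\pi_*\iota^*,
\]
and \eqref{e:ode} and \eqref{e:frob} hold.

Consider the following two systems on $H^*(F)$:
\[
z\partial_zv=\big(\iota^*c_1(X)+\delta t\,\pi^*\pi_*\circ e(N)\big)v,\qquad
z\partial_zv=\big(\iota^*c_1(X)+\delta t\,e(N)\circ\pi^*\pi_*\big)v.
\]
They depend only on $(Z,V,V')$. The map $\iota_*$ intertwines the first system with \eqref{e:ode}, and $\iota^*$ intertwines \eqref{e:ode} with the second. Both maps respect the fundamental solutions normalized by the recursion \eqref{e:frob}.

Let $Y=\PP_Z((V\otimes V')\oplus\cc O)$, with the tautological section of $V\otimes V'(1)$, and take $d=1$. This gives a determinantal contraction with
\[
X_{\rm loc}=\PP_F(N\oplus\cc O),\qquad X'_{\rm loc}=\PP_{F'}(N_{F'|X'}\oplus\cc O).
\]
It is a standard flip with the same $(Z,V,V')$, and part (2) has been proved for it. Moreover, the pushforward $H^*(F)\to H^*(X_{\rm loc})$ is injective, and the restriction $H^*(X'_{\rm loc})\to H^*(F')$ is surjective.

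First let $I=\{m\}$. The class $\hG_X\Psi_I(\alpha)$ is the pushforward of a class on $F$ that depends only on $(Z,V,V',m,\alpha)$. Let $v$ be the corresponding solution of the first system. Its pushforward to $X_{\rm loc}$ satisfies the required estimate. By injectivity so does $v$, and hence so does its pushforward to $X$.

Next let $I=\emptyset$ and $u=z^\mu\Phi^X(z)\hG_X\Psi_\emptyset(\alpha)$. By the excess intersection formula for $\tau$, the class $\iota^*(\hG_X\Psi_\emptyset(\alpha))$ depends only on $(Z,V,V')$ and $\alpha|_{F'}$. Extend $\alpha|_{F'}$ to $X'_{\rm loc}$. Then $\iota^*u$ equals the restriction to $F$ of the corresponding solution on $X_{\rm loc}$. So $\iota^*u$ is moderate on each ray in $\Sigma_\emptyset$. By \eqref{e:ode},
\[
z\partial_z\big(z^{-c_1(X)}u\big)=\delta t\,z^{-c_1(X)}\iota_*\pi^*\pi_*\iota^*u .
\]
Integrating along the ray shows that $u$ is moderate. This proves part (2).

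\subsection{The spectrum and the Stokes decompositions}

\begin{proof}[Proof of Theorem~\ref{t:spec} and Theorem~\ref{t:main} (3)]
The product in Theorem~\ref{t:spec} does not depend on $k$, since $\lambda_{m+\delta}=\lambda_m$. Take $k=\lfloor\delta/2\rfloor$. By parts (1) and (2), Proposition~\ref{p:criterion} gives both statements once we know that
\[
D:=\sum_{I\in\cc I_k}\lambda_I\dim H^*(X'_I)-\tr(c_1(X)\star)
\]
vanishes.

Suppose $\delta\ge2$. The operators $c_1(X)$ and $\sC_X$ have nonzero degree, so the trace is $0$. For each $l$, the sum of the $\lambda_I$ with $|I|=l$ is a multiple of $\sum_{m=0}^{\delta-1}\lambda_m=0$. So $D=0$.

Suppose $\delta=1$. Then every $\Sigma_I$ with $I\in\cc I_0$ contains $(\theta_*-3\pi/2,\theta_*]$. By Liouville's formula, $\det\Phi^X(z)$ is a nonzero constant times $e^{-\tr(c_1(X)\star)/z}$. Parts (1) and (2) therefore show that $e^{D/z}$ is moderate on an interval of rays of length greater than $\pi$. So $D=0$.
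\end{proof}

\section{Beyond the extremal point}\label{s:big}

\begin{proof}[Proof of Theorem~\ref{t:big}]
The class $c_1(X)+N\omega$ is ample for large $N$. By the dimension constraint, each coefficient of $\mathsf S$ as a series in $\epsilon$, $\bt$ and $1/z$ is therefore a finite sum. Put
\[
\Pi=\mathsf S(\epsilon,\bt,z)\,\mathsf S(0,0,z)^{-1},\qquad\text{so that}\qquad \Phi^X(\epsilon,\bt,z)=\Pi\,\Phi^X(0,0,z).
\]
At the extremal point, $\omega\star$ equals $\omega\cup$ and commutes with $\mathsf S$. Write $\bt=\sum t^a\alpha_a$. The quantum differential equation and the divisor equation give
\[
z\partial_{t^a}\Pi=-(\alpha_a\star_{\epsilon,\bt})\Pi,\qquad z\epsilon\partial_\epsilon\Pi=\Pi\,\omega-(\omega\star_{\epsilon,\bt})\Pi .
\]
We claim that there are constants $C$ and $N$ such that, for small $z$, $\epsilon$ and $\bt$,
\begin{equation}\label{e:Pi}
\|\Pi^{\pm1}\|\le|z|^{-N}\exp\Big(C\,\frac{|\epsilon|^{1/(n+1)}+\|\bt\|}{|z|}\Big).
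\end{equation}
Gronwall's inequality in the $\bt$ directions reduces the claim to $\bt=0$.

Write $\Pi=\sum\Pi_b\epsilon^b$ and $\omega\star_{\epsilon,0}=\omega+\sum_{i\ge1}\omega_i\epsilon^i$. Then $\|\omega_i\|\le C^i$ and
\[
(b+z^{-1}\ad\omega)\Pi_b=-z^{-1}\sum_{i=1}^b\omega_i\Pi_{b-i}.
\]
Since $(\ad\omega)^{2n+1}=0$, induction gives $\|\Pi_b\|\le(C'|z|^{-2n-1})^b$. So $\|\Pi-1\|\le\frac12$ when $z$ is small and $|\epsilon|\le|z|^{2n+2}$.

For larger $|\epsilon|$, fix $\arg\epsilon$ and put
\[
\widetilde\Pi=|\epsilon|^{\mu/(n+1)}\,\Pi\,|\epsilon|^{-\omega/z}.
\]
The eigenvalues of $\mu$ differ by at most $n$, and $[\mu,\omega]=\omega$. Hence the conjugate of $\omega\star_{\epsilon,0}$ by $|\epsilon|^{\mu/(n+1)}$ is $O(|\epsilon|^{1/(n+1)})$. As a function of $\log|\epsilon|$, the matrix $\widetilde\Pi$ therefore solves a linear equation whose coefficient has norm at most $C(1+|\epsilon|^{1/(n+1)}/|z|)$. Gronwall's inequality for $\widetilde\Pi^{\pm1}$, started at $|\epsilon|=|z|^{2n+2}$, gives \eqref{e:Pi}.

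Take $2\eta$ smaller than all the gaps between the numbers $\im(e^{-\ii\theta}\lambda)$. By \eqref{e:Pi}, we have $\|\Pi^{\pm1}\|=O(e^{\eta/(2|z|)})$ for $(\epsilon,\bt)$ near $(0,0)$. So every $\alpha\in A^\theta_\lambda=\hG_XH^*(\cc C_\lambda)$ satisfies \eqref{e:cluster}.

Conversely, \eqref{e:cluster} implies the same bound at the extremal point with $2\eta$ in place of $\eta$. Apply \eqref{e:growth} on the two rays $\theta\pm\pi/2$. It shows that $\alpha$ has no component in $A^\theta_{\lambda'}$ for $\lambda'\ne\lambda$.

For the last assertion, shrink the neighborhood so that every eigenvalue lies within $\eta/2$ of an extremal eigenvalue $\lambda$. Its Stokes subspace satisfies \eqref{e:cluster}, so it lies in $A^\theta_\lambda$. These Stokes subspaces together span $H^*(X)$, which proves the assertion.
\end{proof}

\appendix

\section{Two asymptotic estimates}

For $r>s$, and $\rho_i$ distinct modulo $\ZZ$, consider the Meijer function
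\begin{equation}\label{e:meijer}
G^{r,0}_{s,r}\left(\begin{array}{c}1-\sigma_1,\dots,1-\sigma_s\\ \rho_1,\dots,\rho_r\end{array}\Big|\ t\right)
=\sum_{i=1}^r\sum_{b\ge0}\Res_{h=-\rho_i-b}\frac{\prod_a\Gamma(h+\rho_a)}{\prod_a\Gamma(1-\sigma_a+h)}\,t^{-h}.
\end{equation}
We need only the following consequence of Barnes' asymptotic expansion.

\begin{theorem}[{\cite[Section 5.7, Theorem 5]{Luke}}]\label{t:barnes}
For fixed parameters, the function \eqref{e:meijer} is $O\big(|t|^N|\exp(-\delta t^{1/\delta})|\big)$ for some $N$, as $t\to\infty$ in any closed subsector of $|\arg t|<(\delta+\frac12)\pi$.
\end{theorem}

Uniformity in the parameters is supplied by a standard dichotomy argument.

\begin{lemma}\label{l:uniform}
Let $A$ be a diagonal matrix, $\kappa\in\RR$ and $c>0$. There is a constant $C=C(A,\kappa,c)$ with the following property. Suppose that $u'=(A+B(\xi))u$ on $[1,\infty)$, with $B$ continuous and $\|B(\xi)\|\le c/\xi$. Suppose also that $e^{-\kappa\xi}u$ has polynomial growth. Then
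\[
\|u(\xi)\|\le C\xi^{2c}e^{\kappa\xi}\|u(1)\|.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $e^{-\kappa\xi}u$, we may assume $\kappa=0$. Write $u=u_++u_-$, where $u_+$ belongs to the eigenvalues with positive real part. Let $g>0$ be a lower bound for those real parts. Almost everywhere,
\[
\|u_+\|'\ge g\|u_+\|-\frac c\xi\|u\|,\qquad \|u_-\|'\le\frac c\xi\|u\|.
\]
Put $\xi_0=\max(1,8c/g)$ and $f=\|u_+\|-\|u_-\|$. Where $\xi\ge\xi_0$ and $f>0$, we have
\[
f'\ge(g-4c/\xi)\|u_+\|\ge gf/2.
\]
So if $f$ were positive at one such point, it would grow exponentially. Hence $\|u\|\le2\|u_-\|$ for $\xi\ge\xi_0$, and there $\|u_-\|'\le(2c/\xi)\|u_-\|$. Integrate this inequality, and use Gronwall's inequality on $[1,\xi_0]$.
\end{proof}

\end{document}
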